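\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title[A converse to Banaszczyk's theorem]{A converse to Banaszczyk's theorem,\\ and the online Koml\'os game at every horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Banaszczyk, vectors in the Euclidean unit ball of $\R^m$ can be signed so that their sum, measured in any given norm, is at most a constant times the mean norm of a standard Gaussian vector. The recent proof of the Koml\'os conjecture shows that for $\ell_\infty$ this bound is too large by a factor of order $\sqrt{\log m}$. We prove a converse that holds in every norm: Banaszczyk's bound is attained up to the $K$-convexity constant, and also up to the cotype $2$ constant. It is therefore sharp up to a constant for all subspaces of $L_p$ and of the Schatten classes with $p<\infty$, in every position, and it is sharp up to $O(\log m)$ for all norms. In a Banach lattice it is sharp exactly when the cotype is finite.

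The proof extends to the online Koml\'os game of Guillen and Kobzar. For $K$-convex norms, apart from a degenerate class, their long-time formula in terms of mean curvature flow gives the order of the value after any number of rounds, including one. For $\ell_\infty$ we find the order of the value in all three parameters, and the sharp constant in the long-time regime.
\end{abstract}

\maketitle

\section{Introduction}

A vector balancing problem asks for signs $\eps_1,\dots,\eps_n$ that make $\|\eps_1a_1+\dots+\eps_na_n\|$ small. We take the $a_i$ in the Euclidean unit ball of $\R^m$, $m\ge2$, and we use the norm $\|\cdot\|_E$ whose unit ball is a centrally symmetric convex body $E$.

Guillen and Kobzar \cite{GK} introduced a repeated version of this problem, the \emph{online Koml\'os game}. A state $y$ starts at the origin. In each of $T$ rounds Paul presents an $m\times n$ matrix $A$ whose columns have Euclidean length at most one, Carol answers with $\eps\in\{-1,1\}^n$, and $y$ moves to $y+A\eps$. Paul wants the final norm to be large and Carol wants it to be small. The value is
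\[
 \K_{n,T}(E)=\max_{A_1}\min_{\eps_1}\cdots\max_{A_T}\min_{\eps_T}\|A_1\eps_1+\dots+A_T\eps_T\|_E ,
\]
and it is written $K_T(m,n)$ when $E=[-1,1]^m$. The case $T=1$ is the classical offline problem.

Building on work of Kohn and Serfaty \cite{KS}, Guillen and Kobzar proved \cite[Theorem 2.1]{GK} that for $n\ge m-1$
\begin{equation}\label{e:GK}
 \lim_{T\to\infty}\frac{\K_{n,T}(E)}{\sqrt T}=\frac1{\sqrt{2\tau(E)}},
\end{equation}
where $\tau(E)$ is the extinction time of $E$ under mean curvature flow. For the cube they placed this limit between $(1-o(1))\sqrt{\log m}$ and $(\sqrt2+o(1))\sqrt{\log m}$. They left open whether the flow retains any information about the case $T=1$.

The basic estimate for $T=1$ comes from Banaszczyk's theorem \cite{Ban98}. It reads $\K_{n,1}(E)\le5\,\ell(E)$, where
\[
 \ell(E)=\E\|G\|_E,\qquad G\sim N(0,I_m).
\]
For the cube this gives $O(\sqrt{\log m})$. The Koml\'os conjecture asserted that the truth is $O(1)$, and it has now been proved by Guo, Fang and Lu \cite{GFL}. This raises the question of which norms allow such an improvement, and how large it can be. Our first result shows that the gain is never more than $O(\log m)$, and that it is bounded for the classical norms with a fixed finite exponent. The theorems in this section are special cases of those in Section \ref{s:main}.

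\begin{theorem}\label{t:intro1}
For every $E$ and every $n\ge m$,
\[
 \frac{c\,\ell(E)}{\log m}\le \K_{n,1}(E)\le 5\,\ell(E).
\]
If $(\R^m,\|\cdot\|_E)$ is isometric to a subspace of $L_p$ or of the Schatten class $S_p$, where $1\le p<\infty$, then $\K_{n,1}(E)\ge c\,\ell(E)/\sqrt p$. Here $c>0$ is an absolute constant.
\end{theorem}

The embedding need not respect the Euclidean structure in any way, so the statement covers all linear images of $E$. In both parts the loss is controlled by a standard invariant of the norm. The main one is the $K$-convexity constant $\kappa(E)$, recalled in Section \ref{s:kconvex}. It also controls how far the game can be from its continuum limit. Let $b(E)=\max_{|x|=1}\|x\|_E$.

\begin{theorem}\label{t:intro2}
If $\ell(E)\ge b(E)$ and $n\ge m-1$, then for every $T\ge1$
\[
 \frac1{400\,\kappa(E)}\sqrt{\frac{T}{2\tau(E)}}\le\K_{n,T}(E)\le25\sqrt{\frac{T}{2\tau(E)}} .
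\]
\end{theorem}

Every norm satisfies $\ell(E)\ge\sqrt{2/\pi}\,b(E)$, so the hypothesis excludes only norms whose Gaussian mean is nearly accounted for by one linear functional. The cube has unbounded $K$-convexity constant and needs a separate analysis.

\begin{theorem}\label{t:intro3}
For $n\ge m-1$ and $T\ge1$ we have $K_T(m,n)\asymp\min\{T,\sqrt{T\log m}\}$. If $m\to\infty$ and $T/\log m\to\infty$, then $K_T(m,n)=(1+o(1))\sqrt{2T\log m}$.
\end{theorem}

\subsection{The offline problem and the flow}
These results answer the question of Guillen and Kobzar in two parts. For norms with bounded $K$-convexity constant, the flow determines the offline value up to a constant factor, by Theorem \ref{t:intro2} with $T=1$. For the cube it does not. There the value grows linearly for about $\log m$ rounds, and only then follows the law \eqref{e:GK}.

\subsection{Notation}
The Euclidean norm and inner product are $|x|$ and $(x,y)$. The norm dual to $\|\cdot\|_E$ is $\|\cdot\|_E^*$. The letter $G$ denotes a standard Gaussian vector in the Euclidean space under discussion, $\gamma$ is its law, and $\KL(Z)$ is the relative entropy of the law of $Z$ with respect to $\gamma$. For a subspace $F$, the quantity $\ell(E\cap F)$ is computed within $F$. A matrix is \emph{admissible} if its columns have Euclidean length at most one. Paul may use fewer than $n$ columns by setting the rest to zero. The letters $c,C$ denote positive absolute constants, $\asymp$ is equality up to such constants, and logarithms are natural.

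\subsection{Previous work on vector balancing}\label{s:previous}
We discuss only the results that bear directly on ours. A broad survey appears in \cite[Section 1.3]{GK}.

\textbf{Upper bounds.} Banaszczyk's theorem \cite{Ban98} was made algorithmic by the Gram--Schmidt walk \cite{BDGL}, whose sharp subgaussian constant was found in \cite{HSSZ}. The proof of the Koml\'os conjecture in \cite{GFL} builds on ideas of Smirnov and Vershynin \cite{SV} and was simplified by Karingula and Lovett \cite{KL}. It gives
\begin{equation}\label{e:komlos}
 K_1(m,n)\le3\sqrt{2\pi}\qquad\text{for all }m,n,
\end{equation}
and it provides a balancing criterion for general convex bodies. Theorem \ref{t:offline} below limits what this or any other criterion can gain over Banaszczyk's in the worst case.

\textbf{Lower bounds in a general norm.} The offline value is known exactly for ellipsoids \cite{Ban90}, and Reis and Rothvoss \cite{RR} studied it for $\ell_p^m$ in its standard position. The main general lower bound is volumetric \cite{Ban93}: $\K_{k,1}(E)\ge c\,\mathrm{vol}_k(E\cap F)^{-1/k}$ for each $k$-dimensional subspace $F$.

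The work closest to ours is that of Dadush, Nikolov, Talwar and Tomczak-Jaegermann \cite{DNTT}. They allow the vectors to come from an arbitrary symmetric convex body, and show that the best application of Banaszczyk's theorem is tight up to $O(\kappa(E)\log^{3/2}m)=O(\log^{5/2}m)$. For Euclidean inputs, the inequality of Milman and Pisier \cite{MiP} on which they rely gives $O(\kappa(E)\log m)=O(\log^2m)$. We remove the remaining logarithm. Volume alone cannot do this: for the ellipsoid with semi-axes $1,\sqrt2,\dots,\sqrt m$ the volumetric bound is $O(1)$, while $\ell(E)\asymp\sqrt{\log m}$.

\textbf{Sources of the method.} Random orthogonal frames combined with a count of sign patterns are a familiar source of lower bounds; see \cite{Haj,CS}. The use of $K$-convexity to linearize a norming functional goes back to Figiel and Tomczak-Jaegermann \cite{FT}. Our coupling is the one in Talagrand's proof of his transportation inequality \cite{Tal}. The new step is to use frames on all scales at once, and to charge each scale only for the signs of that scale and the smaller ones.

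Moves orthogonal to the gradient of a potential appear in \cite{Spe77,KS}, heat potentials in \cite{KKW,GK}, and the $\cosh$ potential in \cite{Spe94}. The tournament in Section \ref{s:cube} is in the spirit of the tree constructions of Kunisky \cite{Kun}.

\subsection{$K$-convexity and cotype}\label{s:kconvex}
Let $X=(\R^m,\|\cdot\|_E)$. For a function $t:\R^k\to X$ that is square integrable with respect to $\gamma$, its linear part is
\[
 Qt(x)=\sum_{i=1}^k\E[t(G)G_i]\,x_i .
\]
The Gaussian \emph{$K$-convexity constant} $\kappa(E)\ge1$ is the supremum over $k$ of the norm of $Q$ on $L^2(\gamma;X)$. The Gaussian \emph{cotype $2$ constant} $C_2(E)\ge1$ is the least number such that
\[
 \sum_i\|x_i\|_E^2\le C_2(E)^2\,\E\Big\|\sum_iG_ix_i\Big\|_E^2
\]
for all finite families $(x_i)$. Both constants are invariant under linear changes of $E$, and neither increases on passing to a subspace.

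Since $Q$ is self-adjoint, $X$ and $X^*$ have the same $K$-convexity constant. Pisier proved that $\kappa(E)\le C\log(m+1)$ for every $E$ \cite[Theorem 2.5]{Pis89}, and that $\kappa$ is bounded on the subspaces of any Banach space that does not contain the spaces $\ell_1^k$ uniformly \cite{Pis82}. For subspaces of $L_p$ or $S_p$ one has $\kappa\le C\sqrt p$ when $p\ge2$, and $C_2\le C$ when $1\le p\le2$; see \cite{TJ}.

\section{Statement of the main results}\label{s:main}

Put $r=\min\{n,m\}$ and $\ell_n(E)=\sup\{\ell(E\cap F):\dim F=r\}$. Thus $\ell_n(E)=\ell(E)$ when $n\ge m$.

\begin{theorem}\label{t:offline}
For every centrally symmetric convex body $E\subset\R^m$ and every $n\ge1$,
\[
 \frac{c\,\ell_n(E)}{\min\{\kappa(E),\,C_2(E),\,\log(r+1)\}}\le\K_{n,1}(E)\le5\,\ell_n(E).
\]
\end{theorem}

\begin{theorem}\label{t:online}
For every such $E$, every $n\ge m-1$ and every $T\ge1$,
\[
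 \frac{\ell(E)-\sqrt{2/\pi}\,b(E)}{80\,\kappa(E)}\le\frac{\K_{n,T}(E)}{\sqrt T}\le5\,\ell(E).
\]
\end{theorem}

For a Banach space $X$, say that \emph{Banaszczyk's bound is sharp in $X$} if there is $c_X>0$ such that $\K_{m,1}(E)\ge c_X\ell(E)$ whenever $E=\{x:\|ux\|_X\le1\}$ for some $m$ and some injective linear map $u:\R^m\to X$. By Theorem \ref{t:offline}, this holds if $X$ is $K$-convex or has cotype $2$. For lattices, including all spaces with an unconditional basis, the $\ell_\infty$ norm is the only obstruction.

\begin{corollary}\label{c:lattice}
Banaszczyk's bound is sharp in a Banach lattice $X$ if and only if $X$ has finite cotype, that is, if and only if $X$ does not contain the spaces $\ell_\infty^m$ uniformly.
\end{corollary}

In the limit $T\to\infty$ the factor $\kappa(E)$ disappears.

\begin{theorem}\label{t:extinction}
For every centrally symmetric convex body $E$,
\[
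 \ell(E)-\sqrt{2/\pi}\,b(E)\le\frac1{\sqrt{2\tau(E)}}\le\ell(E).
\]
In particular, the cube satisfies $1/\sqrt{2\tau}=\sqrt{2\log m}+O(1)$.
\end{theorem}

The upper bound here is \cite[Theorem 2.2]{GK}, and the lower bound is new. The last theorem treats the cube with an arbitrary batch size.

\begin{theorem}\label{t:cube}
Let $k=\min\{m,n+1\}$. For all $m\ge2$ and $n,T\ge1$,
\[
 c\min\{T,\sqrt{T\log k}\}\le K_T(m,n)\le\min\{3\sqrt{2\pi}\,T,\ \sqrt{2T\log(2k)}\}.
\]
If $k\to\infty$ and $T/\log k\to\infty$, then $K_T(m,n)=(1+o(1))\sqrt{2T\log k}$.
\end{theorem}

Theorem \ref{t:intro1} follows from Theorem \ref{t:offline} and the facts in Section \ref{s:kconvex}. Theorem \ref{t:intro2} follows from Theorems \ref{t:online} and \ref{t:extinction}, because $\ell\ge b$ implies $\ell-\sqrt{2/\pi}\,b\ge\ell/5$. Theorem \ref{t:intro3} is the case $k=m$ of Theorem \ref{t:cube}.

\begin{remark}
The linear dependence on $\kappa(E)$ cannot be improved. For the unit ball of $\ell_p^m$ with $2\le p\le\log m$ we have $\ell(E)\asymp\sqrt p\,m^{1/p}$ and $\kappa(E)\le C\sqrt p$, while \eqref{e:komlos} gives $\K_{n,1}(E)\le Cm^{1/p}$. The term $b(E)$ in Theorems \ref{t:online} and \ref{t:extinction} is also needed. An ellipse with semi-axes $1$ and $R\ge1$ has $\ell(E)\ge\sqrt{2/\pi}$, but $1/\sqrt{2\tau(E)}=R^{-1/2}$.
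\end{remark}

\begin{remark}
We do not settle two natural questions. The largest value of $\ell(E)/\K_{m,1}(E)$ in dimension $m$ is now known to lie between $c\sqrt{\log m}$ and $C\log m$, but we do not determine its order. We also do not know whether finite cotype suffices for sharpness without a lattice structure.
\end{remark}

\section{Heuristics and overview of the proofs}

This section is motivation only, and the proofs do not depend on it.

\textbf{Ellipsoids.} Suppose $\|x\|_E^2=(Mx,x)$. If Paul plays an orthonormal eigenbasis of $M$, every signed sum has squared norm $\tr M\asymp\ell(E)^2$. Each dyadic range of eigenvalues contributes, and orthogonality prevents the contributions from cancelling. A volume argument sees only one range at a time, which is why it loses logarithms.

\textbf{A general norm.} The substitute for $M$ is the Gaussian average $H$ of the Hessian of the norm, which has trace $\ell(E)$. Paul cuts an eigenbasis of $H$ into blocks of doubling dimension, starting from the largest eigenvalues. In each block he plays a random orthonormal frame that fills a small fixed fraction of the dimension. For any fixed signs, the rescaled sum is close to a standard Gaussian vector.

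Carol has far more signs than the first blocks have dimensions, so one entropy estimate for the whole sum is of no use. However, the component of the sum in the first $j$ blocks is determined by the frames and the signs of those blocks. The number of those signs is a small fraction of the dimension of block $j$. So her sum can be coupled to a single Gaussian vector $G$ with small relative error in every block simultaneously.

\subsection{Overview of the proofs}
The coupling is constructed in Section \ref{s:frames}. Its error is small in the quadratic form of $H$, though not necessarily in the norm $\|\cdot\|_E$. We therefore test Carol's sum against the vector $HG$. The expected pairing has order $\ell(E)$. The expected dual norm of $HG$ is at most $\kappa(E)$, because $HG$ is the linear part of the gradient of the norm. Over many rounds the test vector performs a random walk, and Paul keeps his moves orthogonal to it. Under cotype $2$ the gradient itself serves as the test vector. These arguments are in Section \ref{s:proof-main}.

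In Section \ref{s:extinction} Paul follows a solution of the heat equation. He loses only the second derivative in one direction, and this loss is bounded independently of the dimension. In Section \ref{s:cube} a tournament among coordinates converts the resulting estimate in a fixed dimension into one that is uniform in all parameters.

\section{The value function}\label{s:value}

Fix $E$ and $n$, and abbreviate $\|\cdot\|_E$, $\ell(E)$, $b(E)$, $\kappa(E)$ to $\|\cdot\|$, $\ell$, $b$, $\kappa$. The value with $s$ rounds left from position $y$ is given by
\[
 W_0(y)=\|y\|,\qquad W_s(y)=\max_A\min_\eps W_{s-1}(y+A\eps),
\]
where $A$ ranges over admissible $m\times n$ matrices. By induction each $W_s$ is nonnegative and $1$-Lipschitz for $\|\cdot\|$, and $\K_{n,T}(E)=W_T(0)$. Carol's \emph{best reply} at $(y,s)$ is the lexicographically first minimizer $\eps(A)$. It is a Borel function of $A$, and
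\begin{equation}\label{e:reply}
 W_{s-1}(y+A\eps(A))\le W_s(y)\qquad\text{for every admissible }A.
\end{equation}
A single column already gives $\K_{n,1}(E)\ge b$.

The upper bounds rest on two known theorems. Banaszczyk \cite{Ban98} proved that vectors of length at most $1/5$ have a signed sum in any closed convex set of Gaussian measure at least $1/2$. Kwapie\'n \cite{Kwa} proved that $\gamma\{f\le\E f(G)\}\ge1/2$ for every integrable convex function $f$. This combination is standard; see \cite{Erc} for recent refinements.

\begin{proposition}\label{p:upper}
We have $\K_{n,T}(E)\le5\sqrt T\,\ell$ for all $n$ and $T$.
\end{proposition}

\begin{proof}
Let $f$ be convex and Lipschitz, and let $A$ be admissible. Apply Banaszczyk's theorem to the columns of $A/5$ and the set $\{z:f(5z)\le\E f(5G)\}$. This gives $\min_\eps f(A\eps)\le\E f(5G)$. Taking $f(x)=\E\|y+x+5\sqrt{s-1}\,G\|$, we obtain $W_s(y)\le\E\|y+5\sqrt s\,G\|$ by induction on $s$.
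\end{proof}

Let $t(x)$ be the gradient of the norm at $x$. It exists almost everywhere, and it satisfies $\|t(x)\|^*=1$, $|t(x)|\le b$ and $(t(x),x)=\|x\|$. Let $H$ be the Hessian at the origin of the smooth convex function $x\mapsto\E\|x+G\|$. Then $H$ is positive semi-definite, and Gaussian integration by parts gives
\begin{equation}\label{e:H}
 Hx=\E\big[t(G)\,(G,x)\big].
\end{equation}

\begin{lemma}\label{l:H}
The matrix $H$ satisfies
\[
 \tr H=\ell,\qquad (Hx,x)\le\sqrt{2/\pi}\,|x|\,\|x\|\ \text{ for all }x,\qquad \E\|HG\|^*\le\kappa .
\]
In particular, its largest eigenvalue is at most $\sqrt{2/\pi}\,b$.
\end{lemma}

\begin{proof}
By \eqref{e:H}, $\tr H=\E(t(G),G)=\ell$. Since $|(t(G),x)|\le\|x\|$, we also have $(Hx,x)\le\|x\|\,\E|(G,x)|$, which is the second claim. Finally, \eqref{e:H} says that $Qt(x)=Hx$. The function $t$ has norm one in $L^2(\gamma;X^*)$, so $\E\|HG\|^*\le\kappa$.
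\end{proof}

\section{Random frames and Talagrand's inequality}\label{s:frames}

We use the one-dimensional case of Talagrand's transportation inequality \cite{Tal}. Let $Z$ be a real random variable with a density and distribution function $F$, and let $\Phi$ be the standard normal distribution function. Then $\Phi^{-1}(F(Z))$ is standard normal and
\begin{equation}\label{e:T2}
 \E\big(Z-\Phi^{-1}(F(Z))\big)^2\le2\KL(Z).
\end{equation}

The next lemma is the main tool of the paper.

\begin{lemma}\label{l:frames}
Let $V$ be a Euclidean space of dimension $d\ge1$, let $S$ be a positive semi-definite operator on $V$ with largest eigenvalue $\|S\|_{\mathrm{op}}$, and let $q\ge3$ be an integer. There is a random admissible matrix $A$, with a fixed number of columns not exceeding $d$, all lying in $V$, that has the following property. For every Borel rule $A\mapsto\eps(A)$ there is a standard Gaussian vector $G$ in $V$, defined on an extension of the probability space, such that $h=\sqrt q\,A\eps(A)-G$ satisfies
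\begin{equation}\label{e:frames}
 \E(Sh,h)\le10\,\|S\|_{\mathrm{op}}+\frac{20}q\tr S .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the frames.} Let $J\ge0$ be the least integer such that $D:=q(2^{J+1}-1)\ge d$. Embed $V$ in a Euclidean space $V'$ of dimension $D$, and extend $S$ by zero. Choose an orthonormal eigenbasis of $S$ in $V'$, ordered by decreasing eigenvalue. Cut it into consecutive blocks spanning subspaces $V_0,\dots,V_J$ of dimensions $k_j=q2^j$. We write $x_j$ for the component of $x\in V'$ in $V_j$.

Let $U_0,\dots,U_J$ be independent, where $U_j$ is a uniformly distributed orthonormal frame of $2^j$ vectors in $V_j$. Let $P$ be the orthogonal projection onto $V$, and set $A=P\,[U_0\ \cdots\ U_J]$. This matrix is admissible and has $D/q$ columns. If $J=0$ there is one column. If $J\ge1$, minimality gives $q(2^J-1)<d$. Hence $D\le3q(2^J-1)<3d$, and $D/q\le d$.

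\textbf{Step 2: entropy.} Write $\eps(A)=(\eps_0,\dots,\eps_J)$ with $\eps_j\in\{-1,1\}^{2^j}$. Let $R_0,\dots,R_J$ be independent of each other and of the frames, with $R_j$ distributed as the length of a standard Gaussian vector in $V_j$. Define $Z\in V'$ by
\[
 Z_j=2^{-j/2}R_j\,U_j\eps_j .
\]
For a deterministic sign vector $\sigma$, define $Z^\sigma$ in the same way with $\sigma$ in place of $\eps(A)$. The vector $2^{-j/2}U_j\sigma_j$ is uniform on the unit sphere of $V_j$, so $Z^\sigma$ is standard Gaussian.

The truncation $Z^\sigma_{\le j}=(Z^\sigma_0,\dots,Z^\sigma_j)$ involves only $\sigma_0,\dots,\sigma_j$, which together contain $2^{j+1}-1$ signs. Although $\eps_0,\dots,\eps_j$ may depend on all the frames, $Z_{\le j}$ always equals one of these truncations. So for every Borel set $B$,
\[
 \mathbb P(Z_{\le j}\in B)\le\sum_{\sigma_0,\dots,\sigma_j}\mathbb P(Z^\sigma_{\le j}\in B)=2^{2^{j+1}-1}\gamma(B).
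\]
It follows that $Z$ has a density, and that
\begin{equation}\label{e:entropy}
 \KL(Z_{\le j})\le2^{j+1}\log2\qquad\text{for every }0\le j\le J .
\end{equation}

\textbf{Step 3: the coupling.} Let $z_1,\dots,z_D$ be the coordinates of $Z$ in the ordered eigenbasis. Let $F_i$ be the conditional distribution function of $z_i$ given $z_1,\dots,z_{i-1}$, and put $g_i=\Phi^{-1}(F_i(z_i))$. Given $z_1,\dots,z_{i-1}$, the variable $g_i$ is standard normal and $g_1,\dots,g_{i-1}$ are determined. Hence $G'=(g_1,\dots,g_D)$ is a standard Gaussian vector in $V'$.

Let $\delta_i\ge0$ be the expected relative entropy of the conditional law of $z_i$ with respect to the standard normal law. Applying \eqref{e:T2} conditionally gives $\E(z_i-g_i)^2\le2\delta_i$. By the chain rule, the sum of the $\delta_i$ over blocks $0,\dots,j$ is $\KL(Z_{\le j})$. Thus \eqref{e:entropy} yields
\[
 \E|Z_j-G'_j|^2\le(4\log2)\,2^j .
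\]
The vectors $\sqrt q\,U_j\eps_j$ and $Z_j$ point in the same direction, and their lengths are $\sqrt{k_j}$ and $R_j$. Therefore
\[
 \E|\sqrt q\,U_j\eps_j-Z_j|^2=\E(R_j-\sqrt{k_j})^2\le\frac{\E(R_j^2-k_j)^2}{k_j}=2 .
\]
Setting $h'_j=\sqrt q\,U_j\eps_j-G'_j$, we get
\begin{equation}\label{e:block}
 \E|h'_j|^2\le4+(8\log2)\,2^j\le10\cdot2^j .
\end{equation}

\textbf{Step 4: summation over blocks.} Let $\Lambda_j$ be the largest eigenvalue of $S$ on $V_j$. For $j\ge1$ it is at most the average eigenvalue on $V_{j-1}$, so
\[
 2^j\Lambda_j\le\frac2q\tr\big(S|_{V_{j-1}}\big).
\]
Take $G=PG'$. Then $h=Ph'$, and $(Sh,h)=(Sh',h')\le\sum_j\Lambda_j|h'_j|^2$. By \eqref{e:block},
\[
 \E(Sh,h)\le10\sum_{j=0}^J2^j\Lambda_j\le10\,\Lambda_0+\frac{20}q\tr S .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{t:offline} and \ref{t:online}}\label{s:proof-main}

\subsection{The online lower bound}
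We first state what Paul gains in one round when he is confined to a hyperplane.

\begin{lemma}\label{l:gain}
Let $M$ be a positive semi-definite $m\times m$ matrix. Put $\mu=\|M\|_{\mathrm{op}}$ and $\rho=\tr M-\mu$, and suppose $\rho\ge80\mu$. For every hyperplane $V\subset\R^m$ through the origin there is a random admissible matrix $A$ with at most $m-1$ columns, all in $V$, such that for every Borel rule $\eps(A)$ some standard Gaussian vector $G$ in $\R^m$ satisfies
\[
 \E\big(MG,A\eps(A)\big)\ge\rho/26 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the compression of $M$ to $V$. Then $\|S\|_{\mathrm{op}}\le\mu$ and $\tr S\ge\rho\ge80\mu$. Apply Lemma \ref{l:frames} with $q=160$, and call the resulting Gaussian vector $G_V$. Inequality \eqref{e:frames} gives $\E(Sh,h)\le\frac14\tr S$.

Obtain $G$ from $G_V$ by adding an independent standard normal component perpendicular to $V$. This component contributes nothing to $\E(MG,A\eps(A))$. Since $A\eps(A)$ lies in $V$, the Cauchy--Schwarz inequality gives
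\[
 \sqrt q\,\E\big(MG,A\eps(A)\big)=\E(SG_V,G_V+h)\ge\tr S-(\tr S)^{1/2}\big(\E(Sh,h)\big)^{1/2}\ge\tfrac12\tr S .
\]
The claim follows because $2\sqrt{160}<26$.
\end{proof}

\begin{proposition}\label{p:induction}
Let $M$ and $\rho$ be as in Lemma \ref{l:gain}, and let $n\ge m-1$. Then
\[
 \K_{n,T}(E)\;\E\|MG\|^*\ge\sqrt T\,\rho/26 .
\]
\end{proposition}

\begin{proof}
Put $\psi_s(z)=\E\|M(z+\sqrt s\,G)\|^*$. We show by induction on $s$ that
\begin{equation}\label{e:induction}
 W_s(y)\,\psi_s(z)\ge(Mz,y)+s\rho/26\qquad\text{for all }y,z\in\R^m .
\end{equation}
For $s=0$ this is the definition of the dual norm.

Let $s\ge1$, and fix $y$ and $z$. Choose a hyperplane $V$ orthogonal to $Mz$. Apply Lemma \ref{l:gain}, taking for $\eps(A)$ Carol's best reply at $(y,s)$, and write $v=A\eps(A)$. By \eqref{e:reply} and the induction hypothesis, we have pointwise
\[
 W_s(y)\,\psi_{s-1}(z+G)\ge W_{s-1}(y+v)\,\psi_{s-1}(z+G)\ge\big(M(z+G),y+v\big)+(s-1)\rho/26 .
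\]
Now take expectations. The left side becomes $W_s(y)\psi_s(z)$. On the right we have $(Mz,v)=0$, $\E(MG,y)=0$ and $\E(MG,v)\ge\rho/26$. This proves \eqref{e:induction}. The proposition is the case $s=T$, $y=z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:online}]
The upper bound is Proposition \ref{p:upper}. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $H$, and let $\rho=\lambda_2+\dots+\lambda_m$. By Lemma \ref{l:H}, $\rho\ge\ell-\sqrt{2/\pi}\,b$. It therefore suffices to prove that $\K_{n,T}(E)\ge\sqrt T\rho/(80\kappa)$.

Suppose first that $\rho\ge80\lambda_2$. Obtain $M$ from $H$ by lowering the eigenvalue $\lambda_1$ to $\lambda_2$. Then $\|M\|_{\mathrm{op}}=\lambda_2$ and $\tr M-\lambda_2=\rho$. Since $M^2\le H^2$, the vector $HG$ has the law of $MG$ plus an independent centered Gaussian vector. Jensen's inequality and Lemma \ref{l:H} give
\[
 \E\|MG\|^*\le\E\|HG\|^*\le\kappa .
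\]
Proposition \ref{p:induction} now yields $\K_{n,T}(E)\ge\sqrt T\rho/(26\kappa)$.

Suppose instead that $\rho<80\lambda_2$. On the plane spanned by the first two eigenvectors of $H$, Lemma \ref{l:H} gives $\|x\|\ge\lambda_2|x|$. In each round Paul plays one unit vector in this plane, orthogonal to the current state. The final state has Euclidean length $\sqrt T$. Hence $\K_{n,T}(E)\ge\lambda_2\sqrt T\ge\sqrt T\rho/80$, and $\kappa\ge1$.
\end{proof}

\subsection{The offline lower bound}

\begin{proposition}\label{p:offline}
In every dimension $m\ge1$,
\[
 \K_{m,1}(E)\ge\frac{\ell}{81\,\kappa}\qquad\text{and}\qquad\K_{m,1}(E)\ge\frac{\ell}{320\,C_2(E)} .
\]
\end{proposition}

\begin{proof}
Write $K=\K_{m,1}(E)$ and $C_2=C_2(E)$, and recall that $K\ge b$. If $m=1$ then $b\ge\ell$ and both claims hold. For $m\ge2$, Theorem \ref{t:online} with $T=1$ gives $\ell\le b+80\kappa K\le81\kappa K$. This is the first claim.

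For the second claim, let $t=t(G)$ be the gradient of the norm at $G$. The matrix $\E[t\otimes t]$ is invertible, since otherwise the norm would be constant along some direction. Let $S$ be its square root, and put $N=\tr S$. Because $|t|\le b$, we have $\|S\|_{\mathrm{op}}\le b\le K$. The vector $\xi=S^{-1}t$ satisfies
\[
 \E[\xi\otimes\xi]=I,\qquad N=\E(\xi,t)\le\E\|\xi\| .
\]

We bound $N$ using cotype. Consider a conditional expectation of $\xi$ that takes finitely many values $x_i$, with probabilities $p_i$. Then $\sum p_i\,x_i\otimes x_i\le I$, so
\[
 \sum_ip_i\|x_i\|^2\le C_2^2\,\E\Big\|\sum_iG_i\sqrt{p_i}\,x_i\Big\|^2\le C_2^2\,\E\|G\|^2 .
\]
Refining the conditioning gives $\E\|\xi\|^2\le C_2^2\,\E\|G\|^2$. By the Gaussian Poincar\'e inequality and the bound $\ell\ge\sqrt{2/\pi}\,b$, we have $\E\|G\|^2\le\ell^2+b^2\le4\ell^2$. Therefore $N\le2C_2\ell$.

Apply Lemma \ref{l:frames} to $S$, with $q=\lceil1280\,C_2^2\rceil$ and a rule $\eps(A)$ that minimizes $\|A\eps\|$. Evaluate $t$ at the Gaussian vector $G$ supplied by the lemma. Since $\|t\|^*=1$ and $\|A\eps(A)\|\le K$,
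\[
 \sqrt q\,K\ge\E(t,G+h)\ge\ell-\big(\E(S^{-1}t,t)\big)^{1/2}\big(\E(Sh,h)\big)^{1/2}
 \ge\ell-\sqrt{10NK}-\sqrt{20/q}\;N .
\]
The last term is at most $\ell/4$. If $K\le\ell/(320C_2)$, then also $\sqrt{10NK}\le\ell/4$. In that case $K\ge\ell/(2\sqrt q)\ge\ell/(72C_2)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:offline}]
Any $n$ vectors lie in a subspace $F$ of dimension $r$. Proposition \ref{p:upper}, applied within $F$, gives the upper bound.

Conversely, Paul may confine himself to any subspace $F$ of dimension $r$, so $\K_{n,1}(E)\ge\K_{r,1}(E\cap F)$. Apply Proposition \ref{p:offline} within $F$, and use
\[
 \kappa(E\cap F)\le\min\{\kappa(E),C\log(r+1)\},\qquad C_2(E\cap F)\le C_2(E).
\]
Taking the supremum over $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lattice}]
By the Maurey--Pisier theorem \cite{MP}, a Banach space fails to have finite cotype if and only if it contains $2$-isomorphic copies of $\ell_\infty^m$ for all $m$. Such a copy gives a body with $\ell(E)\ge c\sqrt{\log m}$ and, by \eqref{e:komlos}, with $\K_{m,1}(E)\le C$. So sharpness implies finite cotype.

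Now let $X$ be a Banach lattice of finite cotype, and let $u:\R^m\to X$ be injective. Form the square function $w=(\sum_i|ue_i|^2)^{1/2}\in X$. The Khintchine--Maurey inequality \cite[Theorem 1.d.6]{LT}, together with the equivalence of Gaussian and Rademacher averages under finite cotype \cite{MP}, gives
\[
 \ell(E)=\E\|uG\|_X\le C_X\|w\|_X .
\]
Choose a positive functional $\varphi$ of norm one with $\varphi(w)=\|w\|_X$, and define the seminorm $\nu(x)=\varphi(|ux|)\le\|x\|_E$. By Kakutani's representation theorem, $\nu(x)$ is the norm of the image of $ux$ under a lattice homomorphism into an $L_1$ space. Hence $\nu$ has cotype $2$ constant at most $\sqrt{\pi/2}$, and $\E\,\nu(G)=\sqrt{2/\pi}\,\varphi(w)$.

Apply Proposition \ref{p:offline} to $\nu$ on the orthogonal complement of its kernel. This gives $\K_{m,1}(E)\ge c\,\E\,\nu(G)\ge c'\ell(E)/C_X$.
\end{proof}

\section{Proof of Theorem \ref{t:extinction}}\label{s:extinction}

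We prove a version with a payoff that need not be symmetric, since Section \ref{s:cube} requires it.

\begin{proposition}\label{p:heat}
Let $f:\R^m\to\R$ be convex, positively homogeneous of degree one, and $L$-Lipschitz for the Euclidean norm. With $m-1$ columns per round, Paul can ensure that the state after $T$ rounds satisfies
\[
 f(y)\ge\sqrt T\big(\E f(G)-\sqrt{2/\pi}\,L\big)-m^2L\,(2+\log T).
\]
\end{proposition}

\begin{proof}
Let $u(y,s)=\E f(y+\sqrt s\,G)$. For $s>0$ this function is smooth and solves $\partial_su=\frac12\Delta u$. For every unit vector $e$,
\begin{equation}\label{e:derivatives}
 |\partial_e^2u|\le\sqrt{2/\pi}\,L\,s^{-1/2},\qquad|\partial_e^3u|\le\sqrt2\,L\,s^{-1},\qquad|\partial_s^2u|\le m^2L\,s^{-3/2}.
\end{equation}
These standard bounds are proved in Appendix \ref{a:heat}.

Suppose that $j\ge1$ rounds remain and the state is $y$. Paul chooses a hyperplane $V$ orthogonal to $\nabla u(y,j)$, with unit normal $e$. He plays an orthonormal basis of $V$ that diagonalizes the compression of $D^2u(y,j)$ to $V$. Every signed sum $v$ then satisfies
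\[
 |v|\le\sqrt m,\qquad(\nabla u(y,j),v)=0,\qquad(D^2u(y,j)v,v)=\Delta u(y,j)-\partial_e^2u(y,j).
\]
Taylor's formula in space and in time, together with \eqref{e:derivatives}, gives
\begin{align*}
 u(y+v,j)&\ge u(y,j)+\tfrac12\Delta u(y,j)-\frac{L}{\sqrt{2\pi j}}-\frac{m^{3/2}L}{2j},\\
 u(y,j+1)&\le u(y,j)+\tfrac12\Delta u(y,j)+\frac{m^2L}{2j}.
\end{align*}
Hence
\[
 u(y+v,j)\ge u(y,j+1)-\frac L{\sqrt{2\pi j}}-\frac{m^2L}j .
\]
Sum this over $j=T,\dots,1$. The final state $y$ satisfies
\[
 u(y,1)\ge u(0,T+1)-\sqrt{2/\pi}\,L\sqrt T-m^2L(1+\log T).
\]
To finish, note that $f(y)\ge u(y,1)-L\sqrt m$, and that $u(0,T+1)=\sqrt{T+1}\,\E f(G)$ with $\E f(G)\ge f(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extinction}]
Apply Proposition \ref{p:heat} with $f=\|\cdot\|_E$ and $L=b(E)$. Dividing by $\sqrt T$ and using \eqref{e:GK} gives the lower bound. The upper bound is \cite[Theorem 2.2]{GK}. For the cube, $b(E)=1$ and $\ell(E)=\sqrt{2\log m}+O(1)$.
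\end{proof}

\section{Proof of Theorem \ref{t:cube}}\label{s:cube}

\subsection{The upper bounds}
If Carol applies \eqref{e:komlos} in each round separately, she obtains $K_T(m,n)\le3\sqrt{2\pi}\,T$.

For the other bound we use a theorem of Harshaw, S\"avje, Spielman and Zhang \cite{HSSZ}: for every admissible $A$ there is a random sign vector $\eps$ such that $v=A\eps$ satisfies $\E e^{(\theta,v)}\le e^{|\theta|^2/2}$ for all $\theta$.

Let $P$ be the orthogonal projection onto the column space of $A$, and put $p_i=|Pe_i|^2$. Then $0\le p_i\le1$ and $\sum_ip_i=\operatorname{rank}A\le k$. Since $v_i=(Pe_i,v)$, for $\lambda>0$ we have
\[
 \E\cosh\big(\lambda(y_i+v_i)\big)\le e^{\lambda^2p_i/2}\cosh(\lambda y_i).
\]
Define $\Psi(y)=k+\sum_i(\cosh(\lambda y_i)-1)$. Convexity gives $e^{\lambda^2p_i/2}-1\le p_i(e^{\lambda^2/2}-1)$, so
\[
 \E\,\Psi(y+v)\le k+e^{\lambda^2/2}\sum_i(\cosh(\lambda y_i)-1)+k\,(e^{\lambda^2/2}-1)=e^{\lambda^2/2}\,\Psi(y).
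\]
In each round Carol chooses signs that minimize $\Psi$. The final state then satisfies
\[
 \tfrac12e^{\lambda\|y\|_\infty}\le\Psi(y)\le k\,e^{\lambda^2T/2}.
\]
The choice $\lambda=\sqrt{2\log(2k)/T}$ gives $\|y\|_\infty\le\sqrt{2T\log(2k)}$.

\subsection{The lower bounds}
Let $P_s(d)$ be the value of the $s$-round game in $\R^d$ with $d-1$ columns per round and payoff $\max_iy_i$.

\begin{lemma}\label{l:tournament}
If $d\ge2$, $d^p\le k$ and $ps\le T$, then $K_T(m,n)\ge p\,P_s(d)$.
\end{lemma}

\begin{proof}
Paul selects $d^p$ coordinates and plays $p$ stages of $s$ rounds each. At the start of a stage he divides the surviving coordinates into groups of $d$. In each group he runs an optimal strategy for $P_s(d)$ on the increments made during that stage, using columns supported in the group. This takes at most $d^p-1\le n$ columns per round.

By the end of the stage, some coordinate in each group has increased by at least $P_s(d)$. One such coordinate from each group survives. The last survivor has increased by at least $pP_s(d)$ in total. Paul plays zero columns in any remaining rounds.
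\end{proof}

Fix $\eta\in(0,1)$. The function $\max_iy_i$ is $1$-Lipschitz, and $\E\max_{i\le d}G_i=(1+o(1))\sqrt{2\log d}$ as $d\to\infty$. So Proposition \ref{p:heat} provides integers $d\ge2$ and $s_0\ge1$, depending only on $\eta$, such that
\begin{equation}\label{e:fixed}
 P_s(d)\ge(1-\eta)\sqrt{2s\log d}\qquad\text{for all }s\ge s_0 .
\end{equation}

\textbf{The sharp constant.} Suppose $k\to\infty$ and $T/\log k\to\infty$. Take $p=\lfloor\log k/\log d\rfloor$ and $s=\lfloor T/p\rfloor$. Both tend to infinity, so $p\log d\sim\log k$ and $ps\sim T$. Lemma \ref{l:tournament} and \eqref{e:fixed} give
\[
 K_T(m,n)\ge(1-\eta-o(1))\sqrt{2T\log k}.
\]
Since $\eta$ is arbitrary, this matches the upper bound.

\textbf{The uniform bound.} Take $\eta=1/2$, so that $d$ and $s_0$ are absolute constants. If $k\ge d$ and $T\ge s_0$, set
\[
 p=\min\{\lfloor\log k/\log d\rfloor,\ \lfloor T/s_0\rfloor\}\ge1,\qquad s=\lfloor T/p\rfloor\ge\max\{s_0,\ T/(2p)\}.
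\]
Lemma \ref{l:tournament} and \eqref{e:fixed} give $K_T(m,n)\ge c\sqrt{pT}\ge c'\min\{T,\sqrt{T\log k}\}$.

If $k<d$ or $T<s_0$, then $\min\{T,\sqrt{T\log k}\}\le C\sqrt T$. In this case Paul plays a unit vector orthogonal to the state within a fixed coordinate plane, as in \cite[Section 3]{GK}. This gives $K_T(m,n)\ge\sqrt{T/2}$ and completes the proof of Theorem \ref{t:cube}. \qed

\appendix

\section{Standard estimates for the heat flow}\label{a:heat}

We prove \eqref{e:derivatives}. The function $f$ is differentiable almost everywhere, with $|\partial_ef|\le L$ for every unit vector $e$. Let one derivative fall on $f$ and the others on the Gaussian density. Writing $g=(G,e)$ and evaluating $\partial_ef$ at $y+\sqrt s\,G$, we get
\[
 \partial_e^2u=s^{-1/2}\,\E[g\,\partial_ef],\qquad
 \partial_e^3u=s^{-1}\,\E[(g^2-1)\,\partial_ef],\qquad
 \partial_e^4u=s^{-3/2}\,\E[(g^3-3g)\,\partial_ef].
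\]
For $i\ne j$ we have in the same way
\[
 \partial_i^2\partial_j^2u=s^{-3/2}\,\E[G_i(G_j^2-1)\,\partial_if].
\]
The first two bounds in \eqref{e:derivatives} follow from $\E|g|=\sqrt{2/\pi}$ and $\E|g^2-1|\le\sqrt2$. Since $\E|g^3-3g|\le\sqrt6$, we also have $|\partial_i^2\partial_j^2u|\le\sqrt6\,Ls^{-3/2}$ for all $i$ and $j$. The identity $\partial_s^2u=\frac14\Delta^2u$ then gives the third bound.

\end{document}
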